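\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb C}
\newcommand{\Ba}{\mathbb B}
\newcommand{\Di}{\mathbb D}
\newcommand{\Po}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}

\title[Optimal Exponents in Bernstein Type Inequalities]{Optimal Exponents in Bernstein Type Inequalities on Graphs of Entire Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain sharp Bernstein type inequalities for polynomials of degree $k$ on graphs of entire maps $f:\Co^n\to\Co^m$. For every nonpolynomial entire function the inequality holds with exponent $k^2$ for infinitely many $k$, and the least lower order of an exponent can be any number in $[1+\frac1n,2]$. For curves whose coordinates have separated growth, Brudnyi's exponent $k^{2^m}$ is replaced, under weaker hypotheses, by the optimal exponent $k^{m+1}$ (by $k^{m+1+o(1)}$ if a coordinate has infinite order). Almost every map of finite order has the optimal exponent $k^{1+m/n}$, whereas a Baire generic map has no optimal exponent.
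\end{abstract}

\maketitle

\section{Formulation of Main Results}

\subsection{}
The restriction of a polynomial to the graph $\Gamma_f\subset\Co^{n+m}$ of an entire map $f:\Co^n\to\Co^m$ behaves in many respects like a polynomial of a larger degree. Estimates of this degree are used in approximation theory, in counting zeros and in Diophantine geometry, see, e.g., \cite{BBL,B1,B2,BS,CP,CY,Ra}.

Let $\Po_k=\Po_k(\Co^{n+m})$ be the space of holomorphic polynomials of degree at most $k$, and put $p_f(z):=p(z,f(z))$. We write $\Ba_r$ for the Euclidean ball of radius $r$ centered at $0\in\Co^n$, and $\Di_r$ if $n=1$. For a holomorphic function $g\not\equiv0$ we set
\[
M_g(r):=\sup_{\Ba_r}|g|,\qquad \phi_g(t):=\ln M_g(e^t),\qquad b_g(r):=\ln\frac{M_g(er)}{M_g(r)},
\]
and we define
\[
B_k(r;f):=\sup\{b_{p_f}(r)\,:\,p\in\Po_k,\ p_f\not\equiv0\}.
\]
This is a finite number, since $\dim\Po_k<\infty$. Following Brudnyi \cite{B2}, we call $\mu:\mathbb N\to(0,\infty)$ an {\em exponent} (of a Bernstein type inequality) for $\Gamma_f$ if
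\begin{equation}\label{def}
B_k(r;f)\le C(r)\,\mu(k)\quad\text{for all}\quad k\in\mathbb N,\ r>0.
\end{equation}
An exponent $\mu$ is {\em optimal} if every other exponent is bounded from below by a positive multiple of $\mu$. If $\Gamma_f$ is Zariski dense, i.e. $p_f\not\equiv 0$ for all $p\neq0$, then a count of dimensions (see section 2.1) gives
\begin{equation}\label{lower}
B_k(r;f)\ge c\,k^{1+\frac mn},\qquad c=c(n,m)>0.
\end{equation}

In this paper we bring the upper bounds of \cite[Th.\,1.5,\ 1.8]{B2} to their sharp form and answer the two questions left open there: whether the first of these theorems is sharp, and whether generic graphs have optimal exponents. (Statements of \cite{B2} are numbered as in its arXiv version.)

\subsection{}
We start with the case $m=1$. Coman and Poletsky \cite[Th.\,1.1]{CP} proved that for an entire function on $\Co$ of finite positive order $B_k(r;f)=O(k^2)$ along a sequence of degrees, with a constant depending on the order. Brudnyi \cite[Th.\,2.5]{B1} obtained the bound $k^{2+o(1)}$ along a sequence for all nonpolynomial entire functions on $\Co^n$; see \cite[Sect.\,4]{Ra} for a recent use of it. Consequently \cite[Th.\,1.5]{B2}, the graph of such a function has an exponent with
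\begin{equation}\label{range}
1+\frac1n\le\varliminf_{k\to\infty}\frac{\ln\mu(k)}{\ln k}\le2.
\end{equation}
Our first result removes the $o(1)$. It needs no growth condition and is in fact local.

\begin{Th}\label{thA}
There is an absolute constant $C_0$ with the following property. If $f$ is a bounded holomorphic function on $\Ba_{72r}\subset\Co^n$ whose graph is Zariski dense, then
\[
\varliminf_{k\to\infty}\frac{B_k(r;f)}{k^2}\le C_0.
\]
In particular, the graph of each nonpolynomial entire function on $\Co^n$ has an exponent $\mu$ such that $\mu(k)=k^2$ for infinitely many $k$.
\end{Th}

By \eqref{lower}, the order $k^2$ cannot be improved for any function depending on $z_1$ only. It is observed in \cite{B2} that no example was known with the lower limit in \eqref{range} less than $2$. In fact the whole interval occurs.

\begin{Th}\label{thB}
For every $\gamma\in[1+\frac1n,2]$ there is a nonpolynomial entire function $f$ on $\Co^n$ such that each exponent for $\Gamma_f$ satisfies $\mu(k)\ge c\,k^\gamma/\ln k$ for $k\ge2$ and some $c>0$, while some exponent equals $k^\gamma\ln k$ for infinitely many $k$. Thus the least value of the lower limit in \eqref{range} is $\gamma$.
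\end{Th}

\begin{R}
Theorem \ref{thA} has no analogue for $m\ge2$. Given an increasing function $\Psi$, choose integers $n_1<n_2<\cdots$ with $n_{j+2}\ge\Psi(n_{j+1})$, and let $f_1$ and $f_2$ be the sums of $z^{n_j}/n_j!$ over odd and even $j$, respectively. If $n_j\le k<n_{j+1}$, then one of $f_1,f_2$ differs from a polynomial of degree $n_j$ by a function with a zero of order $n_{j+2}$ at $0$. Hence $B_k(r;(f_1,f_2))\ge\Psi(k)$ for all $k\ge n_1$.
\end{R}

\subsection{}
Next we consider curves. For a nonpolynomial entire function $g$ on $\Co$ put
\[
\nu_g(t):=\phi_g(t)-\phi_g(t-1).
\]
This function is continuous, nondecreasing and unbounded. The class $\mathscr C$ of \cite{B2} consists of the functions $g$ satisfying one of the following conditions as $t\to\infty$.
\begin{itemize}
\item[(I)] $g$ has finite order and $\nu_g(t+1)=O(\nu_g(t))$.
\item[(II)] $g$ has infinite order, and there is a convex increasing function $\psi$ such that $\ln\psi(t)\sim\ln\phi_g(t)$ and $t^2(1/\ln\psi(t))'\to0$.
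\end{itemize}

\begin{Th}\label{thC}
Let $f=(f_1,\dots,f_m)$, where $f_j\in\mathscr C$, and let $\nu_j:=\nu_{f_j}$.
\begin{itemize}
\item[(a)] If all $f_j$ have finite order and
\begin{equation}\label{sepa}
\nu_j(t)^{1+\frac1j}=O(\nu_{j+1}(t)),\qquad 1\le j<m,
\end{equation}
then $k^{m+1}$ is an optimal exponent for $\Gamma_f$.
\item[(b)] If
\begin{equation}\label{sepb}
\varliminf_{t\to\infty}\frac{\ln\nu_{j+1}(t)}{\ln\nu_j(t)}\ge1+\frac1j,\qquad 1\le j<m,
\end{equation}
then $\Gamma_f$ has an exponent $k^{m+1+\varepsilon(k)}$ with $\varepsilon$ decreasing to $0$, and every exponent is at least a positive multiple of $k^{m+1}$.
\end{itemize}
\end{Th}

In \cite[Th.\,1.8]{B2} the corresponding exponents are $k^{2^m}$ and $k^{2^m+\varepsilon(k)}$. It is assumed there that the orders of the $f_j$ do not decrease, that $\nu_j^2=o(\nu_{j+1})$ if $f_{j+1}$ has finite order, and that $\varlimsup\,\ln\phi_{f_j}(t)/\ln\phi_{f_{j+1}}(t-1)<\frac12$ if $f_j$ has infinite order. These assumptions imply \eqref{sepa} if all orders are finite, and, by \eqref{II} below, they always imply \eqref{sepb}. For trajectories of polynomial vector fields, sharp bounds in terms of the degree and the height of $p$ are proved in \cite{BS}. No differential equation is assumed here.

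\begin{E}\label{ex}
Part (a) applies if $\ln M_{f_j}(r)\sim\sigma_jr^{\rho_j}$ with $\sigma_j,\rho_j>0$ and $\rho_{j+1}/\rho_j\ge1+\frac1j$. In particular, it applies to $f=(e^z,e^{z^2},\dots,e^{z^m})$, for which \cite{BBL} gives the exponent $k^{3m+3}$. Part (b) applies to $f=(e^z,e^{e^z},\dots)$.
\end{E}

The power $1+\frac1j$ cannot be lowered for $j=m-1$. So for $m=2$ the power in \eqref{sepa} is sharp.

\begin{Proposition}\label{prD}
Let $m\ge2$, $1<\kappa<1+\frac1{m-1}$ and $f_j(z)=e^{z^j}$ for $j<m$. There is a function $f_m\in\mathscr C$ of finite order with $\nu_m\asymp\nu_{m-1}^\kappa$ such that each exponent for the graph of $(f_1,\dots,f_m)$ satisfies
\[
\varlimsup_{k\to\infty}\frac{\ln\mu(k)}{\ln k}\ge1+\frac{\kappa}{\kappa-1}>m+1.
\]
\end{Proposition}

\begin{R}
Two points are not settled in this paper. We do not know whether $\varepsilon$ can be omitted for all $k$ when functions of infinite order are present, even for $m=1$. Nor do we know whether the powers $1+\frac1j$ with $j<m-1$ are the best possible.
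\end{R}

\subsection{}
Finally, we turn to the existence of optimal exponents for generic graphs, a problem posed in \cite[Sect.\,1.2]{B2}. The answer is positive in the sense of measure and negative in the sense of category.

\begin{Th}\label{thE}
Let $c_{i\alpha}$, $1\le i\le m$, $\alpha\in\mathbb Z_+^n$, be independent complex random variables such that, for some $A\ge1$,
\begin{equation}\label{anti}
\mathbb P\bigl(|c_{i\alpha}-a|\le\epsilon\,(|\alpha|+2)^{-A(|\alpha|+1)}\bigr)\le\epsilon\quad\text{for all}\quad a\in\Co,\ \epsilon>0.
\end{equation}
Suppose that the series $f_i=\sum_\alpha c_{i\alpha}z^\alpha$ almost surely define an entire map $f$. Then almost surely the following holds: $k^{1+m/n}\ln(k+1)$ is an exponent for $\Gamma_f$, and if $f$ has finite order, then $k^{1+m/n}$ is an optimal exponent.
\end{Th}

For instance, let $g_i=\sum_\alpha\xi_{i\alpha}z^\alpha/\sqrt{\alpha!}$, where the $\xi_{i\alpha}$ are independent standard complex Gaussian variables. Then for {\em every} entire map $h$ of finite order the graph of $h+g$ almost surely has the optimal exponent $k^{1+m/n}$. For random series in the unit disc, a polynomial bound on the number of zeros of $p_f$ is due to Comte and Yomdin \cite{CY}. Our proof gives the sharp bound $O(k^2)$, see Remark \ref{disc}.

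\begin{Th}\label{thF}
The maps $f$ for which $\Gamma_f$ has no optimal exponent form a residual subset of the Fr\'echet space of all entire maps $\Co^n\to\Co^m$.
\end{Th}

\section{Proof of Theorem \ref{thA}}

\subsection{}
The following elementary facts are used throughout the paper.

(A) By the Hadamard three circle theorem $\phi_g$ is convex, and its slope at $-\infty$ is $\ord_0g$. So $b_g$ is nondecreasing and $b_g(r)\ge\ord_0g$. Vanishing of $p_f$ to order $s$ at $0$ imposes $\binom{s-1+n}{n}$ linear conditions on $p$, whereas $\dim\Po_k=\binom{k+n+m}{n+m}$. This proves \eqref{lower}.

(B) Let $K\subset\mathbb N$ be infinite, and let $B_k(r_k;f)\le C\mu(k)$ for all large $k\in K$, where $r_k\to\infty$. Put $\mu(k):=B_k(k;f)$ for $k\notin K$. Then $\mu$ is an exponent, because for each fixed $r$ inequality \eqref{def} holds for all but finitely many $k$.

(C) The function $f\mapsto B_k(r;f)$ is lower semicontinuous with respect to uniform convergence on $\Ba_{er}$. The set $W_k$ of those $f$ for which $p\mapsto p_f$ is injective on $\Po_k$ is open, and $B_k(r;\cdot)$ is continuous on $W_k$. The last two statements follow from the compactness of the unit sphere of $\Po_k$.

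\subsection{}
The graph of a nonpolynomial entire function is Zariski dense. So the second statement of the theorem follows from the first one, applied with $r=1,2,\dots$, and from (B).

To prove the first statement we compare a given polynomial with an auxiliary one which is very small near the graph. The general scheme resembles Gelfond's transcendence criterion \cite{G}. The role of the resultant is played by B\'ezout's theorem combined with the length--area method for multivalent functions, cf. \cite[Ch.\,2]{H}.

After dilations of $z\in\Co^n$ and $w\in\Co$ we may assume that $r=1$ and $|f|\le1$ on $\Ba_{72}$. In this section $C$ denotes absolute constants, and ``large'' means larger than an absolute constant. For a polynomial $P(z,w)$ put
\[
\tilde P(z,u):=P(z,f(z)+u),\qquad
\Phi_P(\rho,\theta):=\ln\sup\{|\tilde P(z,u)|\,:\,z\in\Ba_\rho,\ |u|\le e^{-\theta}\}.
\]
The function $\Phi_P$ is convex in $\ln\rho$. We call $P$ {\em normalized} if $\Phi_P(72,0)=0$. For $\theta\ge0$ define
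\[
\omega(\theta):=\sup\left\{\frac{-\Phi_Q(\frac12,\theta)}{\deg Q}\,:\,Q\ \text{normalized},\ \deg Q\ge1\right\}.
\]
This number is finite by the classical Bernstein inequality, since the set of points $(z,f(z)+u)$ with $z\in\Ba_{1/2}$, $|u|\le e^{-\theta}$ contains a ball.

\begin{Lm}\label{lm1}
If $\theta$ is large and $k\,\omega(\theta)\le\theta/4$, then each normalized $P\in\Po_k$ satisfies
\begin{equation}\label{notsmall}
M_{P_f}(1)\ge e^{-\theta/3}.
\end{equation}
\end{Lm}
\begin{proof}
We have $\Phi_P(\frac12,\theta)\ge-\theta/4$. By the Schwarz lemma, $|\tilde P(z,u)-P_f(z)|\le2|u|$ for $|u|\le1$. Hence $M_{P_f}(1)\ge e^{-\theta/4}-2e^{-\theta}\ge e^{-\theta/3}$.
\end{proof}

The main step is the next lemma. We set $\Lambda:=44^3$.

\begin{Lm}\label{lm2}
Suppose that $\theta$ is large, $\omega:=\omega(\theta)\ge1$ and $\omega(\Lambda\theta)\ge44\,\omega$. Then for each $k\ge1$ and each normalized $P\in\Po_k$ satisfying \eqref{notsmall},
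\[
b_{P_f}(1)\le\max\{1,\ C_1k\theta/\omega\},
\]
where $C_1$ is an absolute constant.
\end{Lm}
\begin{proof}
Put $a:=\ln M_{P_f}(1)\ge-\theta/3$ and $b:=b_{P_f}(1)$. We may assume that $b\ge1$.

{\em Step 1. An algebraic curve with many sheets near the graph.}
Choose a normalized $Q$ of degree $q\ge1$ with $\Phi_Q(\frac12,\Lambda\theta)\le-22q\omega$. Since $6^2=\frac12\cdot72$, convexity gives
\begin{equation}\label{Qsmall}
\Phi_Q(6,\Lambda\theta)\le-11q\omega.
\end{equation}
By the definition of $\omega$, there are $z_0\in\bar\Ba_{1/2}$ and $|u_0|\le e^{-\theta}$ with $|\tilde Q(z_0,u_0)|\ge e^{-q\omega}$. Take $z^*$ with $\|z^*\|=e$ and $|P_f(z^*)|=e^{a+b}$. Let $z(\zeta)=z_0+\zeta v$, $\|v\|=1$, be the complex line through $z_0$ and $z^*$.

We use the minimum modulus theorem \cite[Ch.\,I, Th.\,11]{L}. It states that if $\varphi$ is holomorphic for $|\zeta|\le2eR$, $\varphi(0)=1$ and $0<\eta<\frac{3e}2$, then $\ln|\varphi|\ge-(2+\ln\frac{3e}{2\eta})\ln M_\varphi(2eR)$ in $\bar\Di_R$ outside discs whose radii have sum at most $4\eta R$. Apply it with $R=5$ and $\eta=\frac1{80}$ to $\varphi(\zeta)=\tilde Q(z(\zeta),u_0)/\tilde Q(z_0,u_0)$. We obtain a union $E$ of discs whose diameters have sum at most $\frac12$ such that
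\begin{equation}\label{Qbig}
\ln|\tilde Q(z(\zeta),u_0)|\ge-9q\omega,\qquad\zeta\in\bar\Di_5\setminus E.
\end{equation}

Fix such a $\zeta$ and write $\tilde Q(z(\zeta),u)=c\prod_i(u-u_i)$. The mean of $\ln|\tilde Q(z(\zeta),u)|$ over the circle $|u|=e^{-x}$ equals
\[
J(x)=\ln|c|+\sum_i\max\{-x,\ln|u_i|\}.
\]
By \eqref{Qsmall}, $J(\Lambda\theta)\le-11q\omega$. By \eqref{Qbig} and the inequality $|u_0-u_i|\le2\max\{e^{-\theta},|u_i|\}$ we have $J(\theta)\ge-9q\omega-q\ln2\ge-10q\omega$. Call a root {\em near} if $|u_i|\le e^{-\theta}$. Only near roots contribute to $J(\theta)-J(\Lambda\theta)$, and each contributes at most $\Lambda\theta$. Therefore, for each $\zeta\in\bar\Di_5\setminus E$, the number of near roots, counted with multiplicities, is at least
\[
l_0:=\frac{q\omega}{\Lambda\theta}.
\]

{\em Step 2. Lengths.}
Put $h(\zeta):=P_f(z(\zeta))$. Then $|h|\le e^a$ on $\bar\Di_{1/2}$ and $M_h(4)\ge e^{a+b}$. For $a<s<a+b$ let $L_s:=\{\zeta\in\bar\Di_5:\ln|h(\zeta)|=s\}$.

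If $L_s$ meets all circles $|\zeta|=\rho$ with $4\le\rho\le5$, then its image under $\zeta\mapsto|\zeta|$ contains $[4,5]$. Otherwise $\ln|h|>s$ on one of these circles. In that case $L_s$ meets every vertical line passing through $[-\frac12,\frac12]$, so its image under $\zeta\mapsto\operatorname{Re}\zeta$ contains this interval. Both maps are $1$-Lipschitz and send $E$ to a set of length at most $\frac12$. Hence $L_s\setminus E$ has length at least $\frac12$.

Let $G:=\{\zeta\in\bar\Di_5\setminus E: a<\ln|h(\zeta)|<a+b\}$, and let $dA$ be the area measure. The coarea formula gives $\int_G|h'/h|\,dA\ge b/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{length}
\int_G\Bigl|\frac{h'}h\Bigr|^2dA\ge\frac{b^2}{100\pi}.
\end{equation}

{\em Step 3. Areas.}
By \eqref{Qbig}, $Q(z(\zeta),w)$ is a nonzero polynomial in $(\zeta,w)$. Outside a finite set of $\zeta$ its roots $w_i(\zeta)$, listed with multiplicities, are locally holomorphic. We have $u_i=w_i-F$, where $F(\zeta):=f(z(\zeta))$.

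Let $S(\zeta,w)$ be a polynomial of degree at most $d$, and put $S_i(\zeta):=S(\zeta,w_i(\zeta))$. On an irreducible plane curve of degree $q'$, the function $S$ is either constant or, by B\'ezout's theorem, takes each value at most $dq'$ times. Summing over the components of the curve $Q(z(\zeta),w)=0$ and changing variables, we get for each Borel function $\chi\ge0$
\begin{equation}\label{area}
\int_\Co\sum_i\chi(S_i)\,|S_i'|^2\,dA\le dq\int_\Co\chi\,dA.
\end{equation}
Below, $\sum'$ denotes summation over the near roots.

Let $T$ be the Taylor polynomial of $F$ of degree $\lceil\theta\rceil$. Since $|F|\le1$ on $\Di_{71}$, both $|F-T|$ and $|F'-T'|$ are at most $e^{-\theta}$ on $\bar\Di_5$. Apply \eqref{area} to $S=w-T(\zeta)$ and the indicator function of $\bar\Di_{2e^{-\theta}}$. This gives
\begin{equation}\label{slopes}
\int_G{\sum_i}'|u_i'|^2\,dA\le Cq\theta e^{-2\theta}.
\end{equation}

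Next, put $H_i(\zeta):=P(z(\zeta),w_i(\zeta))=\tilde P(z(\zeta),u_i(\zeta))$. We have $|\tilde P(z(\zeta),u)|\le1$ for $|\zeta|<71$, $|u|\le1$. So for near roots and $\zeta\in G$ the Schwarz lemma and the Cauchy estimates give
\[
|H_i-h|\le2e^{-\theta},\qquad|H_i'-h'|\le2(e^{-\theta}+|u_i'|).
\]
Since $|h|>e^{-\theta/3}$ on $G$, it follows that $\frac12\le|H_i/h|\le2$ and
\begin{equation}\label{compare}
\Bigl|\frac{h'}h\Bigr|^2\le8\Bigl|\frac{H_i'}{H_i}\Bigr|^2+16\,e^{2\theta/3}\bigl(e^{-2\theta}+|u_i'|^2\bigr).
\end{equation}
Apply \eqref{area} to $S=P(z(\zeta),w)$, with $\chi(\lambda)=|\lambda|^{-2}$ for $\frac12e^a\le|\lambda|\le2e^{a+b}$ and $\chi=0$ elsewhere. We obtain
\begin{equation}\label{valency}
\int_G{\sum_i}'\Bigl|\frac{H_i'}{H_i}\Bigr|^2dA\le2\pi kq\,(b+2\ln2)\le6\pi kqb.
\end{equation}

Now sum \eqref{compare} over the near roots and integrate over $G$. By Step 1, \eqref{length}, \eqref{slopes} and \eqref{valency},
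\[
\frac{l_0b^2}{100\pi}\le48\pi kqb+Cq\theta e^{-4\theta/3}\le49\pi kqb
\]
for large $\theta$. Hence $b\le4900\pi^2\Lambda\,k\theta/\omega$.
\end{proof}

To finish the proof of the theorem we consider two cases.

(1) There are arbitrarily large $\theta$ with $\omega(\theta)\le\frac14\sqrt\theta$. For such $\theta$ take $k=\lfloor\sqrt\theta\rfloor$. Since $M_{P_f}(e)\le1$ for normalized $P$, Lemma \ref{lm1} gives $B_k(1;f)\le\theta/3\le k^2$.

(2) $\omega(\theta)>\frac14\sqrt\theta$ for all $\theta$ from some point on. Since $44<\sqrt\Lambda$, the inequality $\omega(\Lambda\theta)<44\,\omega(\theta)$ cannot hold for all sufficiently large $\theta$. So the hypotheses of Lemma \ref{lm2} hold for a sequence $\theta_j\to\infty$. Put $x_j:=\theta_j/\omega(\theta_j)$.

Each fixed normalized $P$ satisfies \eqref{notsmall} with $\theta=\theta_j$ for all but finitely many $j$. Hence $B_k(1;f)\le\max\{1,C_1k\varliminf_jx_j\}$ for every $k$. In view of \eqref{lower}, this forces $x_j\to\infty$. Now take $k_j:=\lfloor x_j/4\rfloor$. By Lemmas \ref{lm1} and \ref{lm2},
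\[
B_{k_j}(1;f)\le C_1k_jx_j\le8C_1k_j^2
\]
for all sufficiently large $j$. This proves the theorem. \qed

\section{Proof of Theorem \ref{thB}}

For $n=1$ the statement follows from Theorem \ref{thA} and \eqref{lower}. Let $n\ge2$, and define $\tau\in[0,1]$ by $(1+(n-1)\tau)(\gamma-1)=1$. We construct $f$ as the limit of polynomials $g_j$ of degrees at most $D_j$, starting with $g_0=0$ and $D_0=1$.

Given $g_{j-1}$, choose an integer $Z_j$ with $\ln Z_j\ge D_{j-1}$, and put $t:=\lfloor Z_j^\tau\rfloor$, $D_j:=Z_jt^{n-1}$. Then
\begin{equation}\label{DZ}
D_j^{\gamma-1}\le Z_j\le2^{n-1}D_j^{\gamma-1}.
\end{equation}
For $\delta>0$ define a polynomial automorphism $z\mapsto y(z)$ of $\Co^n$ by
\[
y_n=z_n,\qquad y_i=z_i+\delta y_{i+1}^t,\quad1\le i<n.
\]
Here $y_1$ has degree $t^{n-1}$ and vanishes at $0$ to order $1$, while the inverse automorphism has degree at most $t\le Z_j$. We fix $\delta$ so small that $y(\Ba_j)\supset\Ba_{j/2}$ and $y(\Ba_{ej})\subset\Ba_{3j}$. Set
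\[
g_j:=g_{j-1}+\epsilon_jy_1^{Z_j},\qquad\epsilon_j>0,\qquad k_j:=D_j-1.
\]

The degree of $g_j$ is exactly $D_j$. A polynomial vanishing on the graph of $g_j$ is divisible by $w-g_j(z)$, and so $g_j\in W_{k_j}$. For $p\in\Po_{k_j}$ the function $p_{g_j}$ is a polynomial in $y$ of degree at most $k_jZ_jD_{j-1}$. The classical Bernstein inequality in the variables $y$ therefore gives
\[
B_{k_j}(j;g_j)\le(\ln6)\,k_jZ_j\ln Z_j.
\]
By (C), the numbers $\epsilon_j$ can be chosen successively so small that $g_j$ converge locally uniformly to an entire function $f$ with
\[
B_{k_j}(j;f)\le2k_jZ_j\ln Z_j\quad\text{for all}\quad j.
\]
By \eqref{DZ}, the right-hand side is $O(k_j^\gamma\ln k_j)$. Now (B) provides the required exponent.

For the lower bound, note that $f-g_{j-1}$ vanishes at $0$ to order exactly $Z_j>D_{j-1}$. In particular, $f$ is not a polynomial. Let $k$ be large and $D_{j-1}\le k<D_j$. Using (A) for $p=(w-g_{j-1}(z))^{\lfloor k/D_{j-1}\rfloor}\in\Po_k$ and the inequality $Z_j>k^{\gamma-1}$, we get
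\[
B_k(r;f)\ge\frac{kZ_j}{2D_{j-1}}\ge\frac{kZ_j}{2\ln Z_j}\ge\frac{k^\gamma}{2\ln k}.
\]
This proves the theorem. \qed

\section{Proofs of Theorem \ref{thC} and Proposition \ref{prD}}

\subsection{Adjoining one function}
For a finite dimensional space $V\ne0$ of entire functions on $\Co$ put
\[
\beta(V,t):=\sup\{\phi_h'(t)\,:\,h\in V\setminus\{0\}\},
\]
where $\phi_h'$ is the left derivative. This quantity is nonnegative and nondecreasing in $t$. Let $V[g]_k$ be the space of all sums $\sum_{i=0}^kh_ig^i$ with $h_i\in V$.

The next lemma shows that adjoining $g$ at a suitable scale multiplies $\beta$ by about $k$. In \cite{B2} the corresponding step squares it. As in \cite{CP,B1}, we use the points at which $g$ takes a fixed value.

\begin{Lm}\label{step}
Let $g$ be a nonconstant entire function, $k\ge1$, $t\in\mathbb R$, $0<\delta\le1$ and $\Delta_i:=\phi_g(t+i\delta)-\phi_g(t)$. Suppose that
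\begin{equation}\label{hyp}
\delta^2\Delta_1\ge72\,(\beta+1),\quad\text{where}\quad\beta:=\beta(V,t+4\delta).
\end{equation}
Then $\sum_{i=0}^kh_ig^i\not\equiv0$ unless all $h_i\in V$ are zero, and
\[
\beta(V[g]_k,\,t+3\delta)\le2k\Delta_4/\delta.
\]
\end{Lm}
\begin{proof}
Put $r_i:=e^{t+i\delta}$ and $\rho:=M_g(r_0)$. If an entire function $F$ has at least $Z$ zeros in $\bar\Di_{r_2}$, counted with multiplicities, then
\begin{equation}\label{blaschke}
M_F(r_3)\ge(\cosh\delta)^ZM_F(r_2)\ge e^{Z\delta^2/3}M_F(r_2).
\end{equation}
This standard inequality follows by dividing $F$ by the Blaschke factors of $\Di_{r_3}$ at these zeros. On $\bar\Di_{r_2}$ each factor has modulus at most $2r_2r_3/(r_2^2+r_3^2)=1/\cosh\delta$.

For $|w|=\rho$ let $Z(w)$ be the number of zeros of $g-w$ in $\bar\Di_{r_2}$. There are no such zeros in $\Di_{r_0}$. So Jensen's formula gives
\[
\frac1{2\pi}\int_0^{2\pi}\ln|g(r_2e^{ix})-w|\,dx-\ln|g(0)-w|\le2\delta Z(w).
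\]
Average over $|w|=\rho$. The left-hand side becomes the mean of $\ln^+(|g|/\rho)$ over $|z|=r_2$. By the Poisson formula this mean is at least $\frac{r_2-r_1}{r_2+r_1}\Delta_1\ge\frac\delta3\Delta_1$. Thus the average of $Z(w)$ is at least $\Delta_1/6$.

On the other hand, $M_{g-w}(r_2)\ge\rho$ and $M_{g-w}(r_3)\le2\rho e^{\Delta_3}$. So $Z(w)\le6\Delta_4/\delta^2$ by \eqref{blaschke}. It follows that the set
\[
S:=\{w\,:\,|w|=\rho,\ Z(w)\ge\Delta_1/12\}
\]
has normalized arc length $\sigma\ge\delta^2\Delta_1/(72\Delta_4)\ge1/\Delta_4$.

Let $G=\sum_{i=0}^kh_ig^i$, and put $h_w:=\sum_{i=0}^kh_iw^i\in V$. The function $h_w-G$ is divisible by $g-w$. Hence for $w\in S$ inequality \eqref{blaschke} gives
\[
M_{h_w-G}(r_3)\ge K\,M_{h_w-G}(r_2),\qquad K:=e^{\delta^2\Delta_1/36}\ge2e^\beta.
\]
Since $M_{h_w}(r_3)\le e^\beta M_{h_w}(r_2)$, we obtain
\[
e^\beta M_{h_w}(r_2)+M_G(r_3)\ge K\bigl(M_{h_w}(r_2)-M_G(r_3)\bigr).
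\]
Therefore
\begin{equation}\label{key}
M_{h_w}(r_2)\le3M_G(r_3),\qquad w\in S.
\end{equation}
If $G\equiv0$, then $h_w\equiv0$ for infinitely many $w$, and all $h_i$ are zero.

By \cite[Th.\,1.4]{N}, the maximum modulus of a polynomial of degree at most $k$ on a circle is at most $(14/\sigma)^k$ times its supremum on a subset of normalized length $\sigma$. Apply this and the classical Bernstein inequality to $w\mapsto h_w(z)$, for each $z\in\Di_{r_2}$. For all $|w|\le\rho e^{\Delta_4}=M_g(r_4)$ we get from \eqref{key}
\[
M_{h_w}(r_4)\le e^{2\beta}M_{h_w}(r_2)\le3e^{2\beta}\bigl(14\Delta_4e^{\Delta_4}\bigr)^kM_G(r_3)\le e^{2k\Delta_4}M_G(r_3).
\]
The last step uses $\Delta_4\ge72(\beta+1)$. Since $G(z)=h_{g(z)}(z)$, this yields $M_G(r_4)\le e^{2k\Delta_4}M_G(r_3)$. The bound for $\phi_G'(t+3\delta)$ follows by convexity.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}
Let $V_0$ be the space of polynomials in $z$ of degree at most $k$, and put $V_j:=V_{j-1}[f_j]_k$. Then $\beta(V_0,\cdot)\le k$, and $p_f\in V_m$ for $p\in\Po_k$. Hence
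\begin{equation}\label{Bbeta}
B_k(r;f)\le\beta(V_m,\ln r+1).
\end{equation}
For all large $k$ we shall apply Lemma \ref{step} to $V_{j-1}$ and $f_j$ at points $t_j=t_j(k)\to\infty$, successively for $j=1,\dots,m$. The points will satisfy $t_{j+1}+\delta\le t_j$, so that
\[
\beta(V_j,t_{j+1}+4\delta)\le\beta(V_j,t_j+3\delta).
\]
The first assertion of the lemma then shows that $\Gamma_f$ is Zariski dense. So the lower bounds in (a) and (b) follow from \eqref{lower}.

(a) Take $\delta=1$. For $g=f_j$ we have $\Delta_1=\nu_j(t+1)$. By (I), there is $C\ge1$ such that $\Delta_4\le C\nu_j(t+1)$ and $\nu_j(t+1)\le C\nu_j(t)$ for all $j$ and all large $t$. Let $A_1\ge144$ be a constant, put $A_{j+1}:=216CA_j$, and choose $t_j$ with
\[
\nu_j(t_j+1)=A_jk^j.
\]
By \eqref{sepa}, there is $c>0$ independent of $A_1$ such that for large $k$
\[
\nu_{j+1}(t_j)\ge c\,(A_j/C)^{1+\frac1j}k^{j+1}.
\]
If $A_1$ is large enough, the right-hand side exceeds $A_{j+1}k^{j+1}=\nu_{j+1}(t_{j+1}+1)$. Hence $t_{j+1}+1\le t_j$.

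We claim that $\beta(V_j,t_j+3)\le2CA_jk^{j+1}$. This is the conclusion of the lemma, so it suffices to check \eqref{hyp}. For $j=1$ it holds since $A_1k\ge72(k+1)$. If the claim is true for $j$, then \eqref{hyp} holds for $j+1$, since $A_{j+1}k^{j+1}\ge72(2CA_jk^{j+1}+1)$. The claim for $j=m$, together with \eqref{Bbeta} and (B), shows that $k^{m+1}$ is an exponent.

(b) First let $g$ satisfy (II), and put $L:=\ln\psi$. Integrating the relation $(1/L)'=o(t^{-2})$ from $t$ to $\infty$ gives $L(t)/t\to\infty$. By convexity, $(\phi_g(t)-\phi_g(0))/t\le\nu_g(t)\le\phi_g(t)$ for large $t$. Therefore
\begin{equation}\label{II}
\ln\nu_g(t)\sim\ln\phi_g(t)\sim L(t),\qquad L(t)/t\to\infty.
\end{equation}

Now fix $\epsilon>0$. Put $\delta:=1/\ln k$ and $a_j:=j+\epsilon\sqrt j$, and choose $t_j$ with $\nu_j(t_j)=k^{a_j}$. For $g=f_j$ and $t=t_j$ we have, as $k\to\infty$,
\begin{equation}\label{reg}
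\Delta_1\ge\delta k^{a_j},\qquad\max\{\Delta_4,\ \nu_j(t_j+4\delta)\}\le k^{a_j+o(1)}.
\end{equation}
The first inequality follows from convexity. In case (I) the maximum is at most $\nu_j(t_j+1)=O(k^{a_j})$. In case (II) it is at most $\phi_{f_j}(t_j+4\delta)$. Here $L(t_j)\sim a_j\ln k$ by \eqref{II}, and
\[
0\le\frac1{L(t_j)}-\frac1{L(t_j+4\delta)}=o(\delta)=o\Bigl(\frac1{L(t_j)}\Bigr).
\]
So $L(t_j+4\delta)\sim a_j\ln k$, and \eqref{reg} follows.

By \eqref{sepb}, $\nu_{j+1}(t_j)\ge k^{(1+1/j)a_j-o(1)}$, and $(1+\frac1j)a_j>a_{j+1}$. Comparing this with \eqref{reg} for $j+1$, we see that $t_{j+1}+\delta\le t_j$ for large $k$. Since $a_1>1$ and $a_{j+1}>a_j+1$, inequalities \eqref{reg} allow us to apply Lemma \ref{step} inductively. We get $\beta(V_j,t_j+3\delta)\le k^{a_j+1+o(1)}$ for all $j$.

As $\epsilon$ is arbitrary, \eqref{Bbeta} gives integers $k_1<k_2<\cdots$ such that $B_k(l;f)\le k^{m+1+1/l}$ for $k\ge k_l$. It remains to put $\varepsilon(k):=1/l$ for $k_l\le k<k_{l+1}$, $\varepsilon(k):=1$ for $k<k_1$, and to use (B). \qed

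\subsection{Proof of Proposition \ref{prD}}
Put $\kappa':=\kappa/(\kappa-1)>m$, $g:=f_{m-1}$ and
\[
F(x):=\sum_{l\ge0}e^{-l^{\kappa'}}x^l.
\]
Comparison with the maximal term gives $\ln F(e^t)\sim c_0t^\kappa$ for some $c_0>0$. Let $\mathcal E$ be the Banach space of series $h=\sum c_lz^l$ with $l!\,c_l\to0$, with the norm $\sup_ll!\,|c_l|$. Polynomials are dense in $\mathcal E$.

For $h\in\mathcal E$ put $f_m:=F\circ g+h$ and $f:=(f_1,\dots,f_m)$. Since $M_{F\circ g}(r)=F(g(r))$ and $M_h(r)=O(e^r)$, we have $\ln M_{f_m}(r)\sim c_0r^{(m-1)\kappa}$. So $f_m$ satisfies (I) and $\nu_m\asymp\nu_{m-1}^\kappa$. By (C), the sets
\[
U_l:=\{h\in\mathcal E\,:\,B_k(1;f)>k^{1+\kappa'-1/l}\ \text{for some}\ k\ge l\}
\]
are open. By the Baire theorem it suffices to show that they are dense.

Let $k$ be large. There is a polynomial $P(x,w)$ of degree at most $k$, whose coefficient vector has Euclidean norm $1$, such that $\ord_0P_F\ge k^2/2$. By the Schwarz lemma in the disc of radius $e^{t+1}$, $t\ge1$,
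\[
\ln M_{P_F}(e)\le Ckt^\kappa-k^2t/2.
\]
Taking $t=ck^{\kappa'-1}$ with small $c>0$, we get $M_{P_F}(e)\le e^{-\theta_*}$, where $\theta_*\asymp k^{1+\kappa'}$. Put
\[
G(z,u):=P\bigl(g(z),F(g(z))+u\bigr),\qquad
\Psi(\theta):=\ln\max_{|z|\le1,\ |u|\le e^{-\theta}}|G(z,u)|.
\]
The image of the unit bidisc under $(z,u)\mapsto(g(z),F(g(z))+u)$ is bounded and has interior points, so $|\Psi(0)|\le Ck$. Since $G$ has degree at most $k$ in $u$, we have $\Psi(k)\ge-Ck^2$. For $\theta\ge\theta_*$ the Schwarz lemma in $u$ gives $\Psi(\theta)\le-\theta_*/2$.

Define $\theta_0:=k$ and $\theta_{i+1}:=\theta_i+Z_i$, where $Z_i:=\lceil\theta_i/\ln^2k\rceil$. This sequence exceeds $\theta_*$ after $O(\ln^3k)$ steps. So for some $i$ with $\theta_i\le\theta_*$,
\[
\Psi(\theta_i)-\Psi(\theta_{i+1})\ge c\,k^{1+\kappa'}/\ln^3k.
\]
The maximum of $|G|$ on the bidisc $|z|\le e$, $|u|\le e^{-\theta_i}$ is attained at a point $(z^*,u^*)$ of its distinguished boundary. Put $h_*(z):=u^*(z/z^*)^{Z_i}$. Then $|h_*|\le e^{-\theta_{i+1}}$ on $\bar\Di_1$. Hence $H(z):=G(z,h_*(z))$ satisfies
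\[
b_H(1)\ge\Psi(\theta_i)-\Psi(\theta_{i+1}).
\]
Moreover, the norm $Z_i!\,e^{-\theta_{i+1}}$ of $h_*$ in $\mathcal E$ tends to $0$ as $k\to\infty$, because $Z_i\ln Z_i=O(\theta_i/\ln k)$.

Finally, let $h_0$ be a polynomial of degree at most $d$, $d\ge1$, and let $h=h_0+h_*$. Then $H=p_f$ for $p=P(w_{m-1},w_m-h_0(z))\in\Po_{dk}$. Thus $h\in U_l$ for all large $k$, and $U_l$ is dense. \qed

\section{Proofs of Theorems \ref{thE} and \ref{thF}}

\subsection{A multiplicity estimate}
Put $N:=n+m$. We first construct a germ on which no polynomial of a given degree vanishes to an unexpectedly high order. The construction uses the shift-like automorphisms studied by Bedford and Pambuccian \cite{BP}.

\begin{Lm}\label{model}
For each integer $t\ge2$ there is a holomorphic germ $g:(\Co^n,0)\to\Co^m$ such that $\ord_0p_g\le t^m\deg p$ for every nonzero polynomial $p$ on $\Co^N$ of degree less than $t^n$.
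\end{Lm}
\begin{proof}
Starting with independent variables $x_1,\dots,x_N$, define
\[
x_{i+N}:=x_i+x_{i+m}^t,\quad1\le i\le nm,\qquad\quad y_j:=x_{nm+j},\quad1\le j\le N.
\]
The map $(x_1,\dots,x_N)\mapsto(y_1,\dots,y_N)$ is a polynomial automorphism of $\Co^N$. By induction on $l$, the degree of $x_i$ is at most $t^l$ for $i\le N+ln$. So all $y_j$ have degrees at most $t^m$ in $x_1,\dots,x_N$.

In the other direction, $x_i=x_{i+N}-x_{i+m}^t$. Induction on $l=0,\dots,n$ shows that, as polynomials in $y$,
\[
x_{(n-l)m+j}=\pm y_j^{t^l}+\text{terms of lower total degree},\qquad1\le j\le m.
\]
Thus, for a graded monomial order, $x_1(y),\dots,x_m(y)$ have the pairwise coprime leading monomials $y_1^{t^n},\dots,y_m^{t^n}$. By Buchberger's criterion they form a Gr\"obner basis \cite[Ch.\,2]{CLO}. So every nonzero element of the ideal they generate has degree at least $t^n$.

This ideal is the ideal of the smooth variety $X:=\{y:x_1(y)=\dots=x_m(y)=0\}$. Hence a nonzero polynomial $p(y)$ of degree less than $t^n$ restricts on $X$ to a nonzero polynomial in the coordinates $x_{m+1},\dots,x_N$, of degree at most $t^m\deg p$. Its order of vanishing at $0$ does not exceed this degree. After a linear change of the coordinates $y$, the germ of $X$ at $0$ is the graph of the required $g$.
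\end{proof}

\subsection{Proof of Theorem \ref{thE}}
Let $\|p\|$ be the Euclidean norm of the coefficient vector of $p$. As in \cite{CY}, we estimate a minor of the matrix of Taylor coefficients. A direct passage from this minor to a single polynomial would lose a factor $\dim\Po_k$. We avoid the loss by using all multiples of the polynomial, a device familiar from the comparison of capacities in $\Co^N$, cf. \cite{LT}.

\begin{Lm}\label{measure}
Let $2\le R_0\le R_1\le\cdots$, and let $c_{i\alpha}$ be independent random variables with
\[
\mathbb P\bigl(|c_{i\alpha}-a|\le\epsilon R_{|\alpha|}^{-|\alpha|-1}\bigr)\le\epsilon\quad\text{for all}\quad a\in\Co,\ \epsilon>0.
\]
Suppose that the series $f_i=\sum_\alpha c_{i\alpha}z^\alpha$ almost surely converge near $\bar\Ba_{\sqrt n}$. There are integers $s_k\asymp k^{1+m/n}$ such that almost surely, for some $C=C(f)$ and all large $k$,
\[
\ln M_{p_f}(\sqrt n)\ge\ln\|p\|-Cs_k\ln R_{s_k},\qquad p\in\Po_k\setminus\{0\}.
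\]
\end{Lm}
\begin{proof}
Put $K:=2k$, $t:=\lfloor K^{1/n}\rfloor+1$, $s=s_k:=Kt^m$ and $d:=\dim\Po_K$. Let $J$ be the linear map sending $P\in\Po_K$ to the vector of Taylor coefficients of $P_f$ of orders at most $s$. In the monomial bases, the entries of $J$ are polynomials in the $c_{i\alpha}$, $|\alpha|\le s$, with integer coefficients. Give $c_{i\alpha}$ the weight $|\alpha|$. Then each monomial in an entry has degree at most $K$ and weight at most $s$.

By Lemma \ref{model}, $J$ is injective for some values of the $c_{i\alpha}$. So some $d\times d$ minor $\Delta$ of $J$ is a nonzero polynomial. Enumerate its variables, and let $\prod c_{i\alpha}^{d_{i\alpha}}$ be its lexicographically leading monomial. Its coefficient is a nonzero integer, and
\[
\sum d_{i\alpha}\le Kd,\qquad\sum|\alpha|\,d_{i\alpha}\le sd.
\]
Outside an event of probability at most $\epsilon\sum d_{i\alpha}$ we have
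\[
|\Delta|\ge\prod\bigl(\epsilon R_s^{-|\alpha|-1}\bigr)^{d_{i\alpha}}.
\]
This follows by induction on the number of variables. Indeed, factor $\Delta$ as a polynomial in its first variable. The roots depend only on the remaining variables, so the hypothesis applies to each linear factor. The induction hypothesis applies to the leading coefficient.

Take $\epsilon:=K^{-3}d^{-1}$. The exceptional probabilities are at most $K^{-2}$, and $K\ln(1/\epsilon)=O(s)$. By the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{detlow}
\ln|\Delta|\ge-Cds\ln R_s.
\end{equation}

Now fix such a map $f$ and a nonzero $p\in\Po_k$, and put $\eta:=M_{p_f}(\sqrt n)/\|p\|$. By the Parseval identity on the unit torus,
\[
\|JP\|\le M_{P_f}(\sqrt n)\le e^{Ck}\|P\|,\qquad P\in\Po_K.
\]
For $q\in\Po_k$ we have Gelfond's inequality $\|p\|\,\|q\|\le4^{Nk}\|pq\|$. (It follows from the multiplicativity of the Mahler measure $\mathcal M$ and the bounds $\mathcal M(p)\le\|p\|\le2^{Nk}\mathcal M(p)$.) Hence
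\[
\|J(pq)\|\le M_{p_f}(\sqrt n)\,M_{q_f}(\sqrt n)\le e^{Ck}\eta\,\|pq\|.
\]
The subspace $p\Po_k\subset\Po_K$ has dimension $d'\ge2^{-N}d$. So $d'$ of the singular values of $J$ are at most $e^{Ck}\eta$, and the others are at most $e^{Ck}$. By the Cauchy--Binet formula, $|\Delta|$ does not exceed their product. Thus
\[
|\Delta|\le e^{Ckd}\eta^{d'}.
\]
Together with \eqref{detlow}, this gives $\ln\eta\ge-Cs\ln R_s$.
\end{proof}

By \eqref{anti}, the lemma applies with $R_s=(s+2)^A$. So almost surely $\Gamma_f$ is Zariski dense and, for large $k$ and all nonzero $p\in\Po_k$,
\begin{equation}\label{tm}
\ln M_{p_f}(\sqrt n)\ge\ln\|p\|-Ck^{1+\frac mn}\ln k.
\end{equation}
On the other hand, for $R\ge1$,
\begin{equation}\label{triv}
\ln M_{p_f}(R)\le\ln\|p\|+Ck+k\ln\max\{R,M_{f_1}(R),\dots,M_{f_m}(R)\}.
\end{equation}
Fix $r\ge\sqrt n$. Taking $R=er$, we obtain the first statement of the theorem.

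Suppose that $f$ has finite order. Let $\rho\ge1$ exceed the orders of all $f_i$, and take $R:=k^{m/(n\rho)}$. For large $k$ the last term in \eqref{triv} is at most $k^{1+m/n}$. By convexity and \eqref{tm},
\[
b_{p_f}(r)\le\frac{\ln M_{p_f}(R)-\ln M_{p_f}(r)}{\ln(R/r)}\le C\,\frac{k^{1+m/n}\ln k}{\ln(R/r)}\le C'k^{1+\frac mn}
\]
for large $k$. So $k^{1+m/n}$ is an exponent. It is optimal by \eqref{lower}. \qed

\begin{R}\label{disc}
Let $f(z)=\sum\xi_jz^j$, where the $\xi_j$ are independent and uniformly distributed in $[-1,1]$. Lemma \ref{measure} applies to $g(z):=f(z/4)$ with $R_s=4$, and gives $B_k(1;g)=O(k^2)$ almost surely. By \eqref{blaschke} with $\delta=1$, the functions $p_f$, $p\in\Po_k\setminus\{0\}$, then have $O(k^2)$ zeros in $\bar\Di_{1/4}$.
\end{R}

\subsection{Proof of Theorem \ref{thF}}
For $j,l\in\mathbb N$ put
\[
U_{j,l}:=\bigcup_{k\ge1}\{f\in W_k\,:\,B_k(3j;f)>l\,B_k(j;f)\}.
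\]
By (C), these sets are open. We show that they are dense.

Let $h$ be a polynomial map of degree at most $k$, $k\ge1$. The graph of $g(z):=(e^{z_1},e^{z_1^2},\dots,e^{z_1^m})$ is Zariski dense, by Example \ref{ex} and section 4.2. Put
\[
g_Z(z):=g(z)+\bigl((z_1/3j)^Z,0,\dots,0\bigr),\qquad Z\in\mathbb N.
\]
Then $g_Z\to g$ uniformly on $\Ba_{ej}$. By (C), for all large $Z$ we have $g_Z\in W_{k^2}$ and $B_{k^2}(j;g_Z)\le C$, with $C$ independent of $Z$.

Let $f:=h+\epsilon g_Z$, $\epsilon\ne0$. For nonzero $p\in\Po_k$ we have $p_f=q_{g_Z}$, where $q(z,w):=p(z,h(z)+\epsilon w)$ is a nonzero element of $\Po_{k^2}$. So $f\in W_k$ and $B_k(j;f)\le C$. On the other hand, the polynomial $p=w_1-h_1(z)$ gives
\[
B_k(3j;f)\ge Z-\ln(e^{3j}+1).
\]
Fix a large $Z$ and let $\epsilon\to0$. We see that $h$ lies in the closure of $U_{j,l}$. Polynomial maps are dense, and so $U_{j,l}$ is dense.

Now let $f$ belong to all $U_{j,l}$, and let $\mu$ be an exponent for $\Gamma_f$. For each $j$ the ratio $B_k(3j;f)/B_k(j;f)$ is unbounded in $k$, while $B_k(3j;f)=O(\mu(k))$. So there are $k_1<k_2<\cdots$ with $B_{k_j}(j;f)\le\mu(k_j)/j$. Replacing $\mu(k_j)$ by $\mu(k_j)/j$ for every $j$, we obtain another exponent, and it is not bounded from below by a positive multiple of $\mu$. Hence $\mu$ is not optimal. \qed

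\begin{thebibliography}{BBL}

\bibitem[BP]{BP} E. Bedford and V. Pambuccian, Dynamics of shift-like polynomial diffeomorphisms of $\Co^N$, Conform. Geom. Dyn. {\bf 2} (1998), 45--55.

\bibitem[BS]{BS} G. Binyamini and Y. Salant, Sharp zero estimates for trajectories of polynomial vector fields, arXiv:2609.24148.

\bibitem[BBL]{BBL} L. Bos, A. Brudnyi and N. Levenberg, On polynomial inequalities on exponential curves in $\Co^n$, Constr. Approx. {\bf 31} (2010), 139--147.

\bibitem[B1]{B1} A. Brudnyi, On local behavior of holomorphic functions along complex submanifolds of $\Co^N$, Invent. Math. {\bf 173} (2008), 315--363.

\bibitem[B2]{B2} A. Brudnyi, Bernstein type inequalities for restrictions of polynomials to complex submanifolds of $\Co^N$, J. Approx. Theory {\bf 225} (2018), 106--147; arXiv:1612.08736.

\bibitem[CP]{CP} D. Coman and E. A. Poletsky, Transcendence measures and algebraic growth of entire functions, Invent. Math. {\bf 170} (2007), 103--145.

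\bibitem[CY]{CY} G. Comte and Y. Yomdin, Zeroes and rational points of analytic functions, Ann. Inst. Fourier {\bf 68} (2018), 2445--2476; arXiv:1608.02455.

\bibitem[CLO]{CLO} D. Cox, J. Little and D. O'Shea, Ideals, Varieties, and Algorithms, 4th ed., Springer, 2015.

\bibitem[G]{G} A. O. Gelfond, Transcendental and Algebraic Numbers, Dover, 1960.

\bibitem[H]{H} W. K. Hayman, Multivalent Functions, 2nd ed., Cambridge Univ. Press, 1994.

\bibitem[LT]{LT} N. Levenberg and B. A. Taylor, Comparison of capacities in $\Co^n$, Lecture Notes in Math. {\bf 1094}, Springer, 1984, 162--172.

\bibitem[L]{L} B. Ya. Levin, Distribution of Zeros of Entire Functions, Transl. Math. Monographs {\bf 5}, Amer. Math. Soc., 1964.

\bibitem[N]{N} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, St. Petersburg Math. J. {\bf 5} (1994), 663--717.

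\bibitem[R]{Ra} A. Rainer, B\'ezout bounds and rational points on quasianalytic graphs, arXiv:2610.21725.

\end{thebibliography}

\end{document}
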